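\documentclass[12pt,reqno,oneside]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\E}{{\bf E}}
\newcommand{\g}{\gamma}
\newcommand{\s}{\sigma}
\newcommand{\f}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Isom}{Isom}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem*{thma}{Theorem A}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\title[The local limit theorem for random isometries]
{A short proof of the quantitative local limit theorem for random isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

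\begin{abstract}
Apply $l$ independent, identically distributed isometries to a point of $\R^d$.
Under a semi-simplicity condition on the rotation parts, Varj\'u proved that the
resulting random point is approximately Gaussian on all scales between
$e^{-cl^{1/4}}$ and $l^{1/2}$.
We give a short proof of this theorem, with all of its error terms.
The proof reaches the smaller scale $e^{-cl^{1/3}}$.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\mu$ be a probability measure on the isometry group $\Isom(\R^d)$, and let
$X_1,X_2,\ldots$ be independent samples from $\mu$.
Each point $x_0\in\R^d$ gives rise to a {\em random walk}
\[
Y_0=x_0,\qquad Y_l=X_l(Y_{l-1}).
\]
Our aim is to give a short proof of the main theorem of Varj\'u
\cite{Var-Euclidean}, which compares the law of $Y_l$ with a Gaussian measure.

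The subject starts with a question of Arnold and Krylov \cite{AK}.
On the scale $\sqrt l$, the walk is described by a Central Limit Theorem, first
obtained by Tutubalin \cite{Tut}.
On the scale $1$, Ka\v zdan \cite{Kaz} and Guivarc'h \cite{Gui} proved
equidistribution in the plane.
Varj\'u's theorem covers every scale down to $e^{-cl^{1/4}}$.

Later work on small scales treats two other situations.
Lindenstrauss and Varj\'u \cite{LV} reached the scale $e^{-cl}$ when the rotation
parts have a spectral gap on ${\rm SO}(d)$, and Boutonnet and Ioana \cite{BI} found
a much simpler proof of the operator norm bound behind that result.
It is not known whether dense generation implies a spectral gap, so these papers do
not recover the theorem of \cite{Var-Euclidean}.
Drogin and Hern\'andez \cite{DH} studied the plane, where semi-simplicity fails,
under arithmetic conditions on the angles.

As in \cite{Var-Euclidean}, we call $\mu$ {\em non-degenerate} if one cannot find a
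closed set $\Omega\subsetneq\R^d$ and an isometry $\g$ with $Y_l\in\g^l(\Omega)$
almost surely for every $l$.
The conditions $(SSR)$ and $(E)$ concern only the rotation parts, and we recall them
in Section \ref{sc_nota}.

\begin{thm}\label{th_main}
Let $\mu$ be non-degenerate and satisfy $(SSR)$, and let
$\E[|Y_1|^\alpha]<\infty$ for some fixed $\alpha>2$.
Put $\beta=\min\{2,\alpha-2\}$ if $\mu$ is symmetric or satisfies $(E)$, and
$\beta=\min\{1,\alpha-2\}$ otherwise.
Then $\mu$ determines a point $y_0$, a positive definite quadratic form $\Delta$ and
numbers $C_\Delta,c>0$ such that
\begin{align*}
\E[f(Y_l)]={}&C_\Delta l^{-d/2}\int f(x)e^{-\Delta(x-y_0)/l}dx\\
&+O\big(l^{-\frac{d+\beta}{2}}+|x_0|^2l^{-\frac{d+2}{2}}\big)\|f\|_1
+O\big(e^{-cl^{1/3}}\big)\|f\|_{W^{2,(d+1)/2}}
\end{align*}
for all $l\ge1$ and all smooth compactly supported $f$.
The implied constants are independent of $l$, $f$ and $x_0$.
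\end{thm}

Here $\|f\|_{W^{2,(d+1)/2}}^2=\int|\wh f(\xi)|^2(1+|\xi|)^{d+1}d\xi$.
This is \cite[Theorem 3]{Var-Euclidean}, except that the last term there has
$l^{1/4}$ in place of $l^{1/3}$.

Beyond textbook facts we quote one result, Theorem A in Section \ref{sc_high}.
It is a statement about compact groups from the separate paper \cite{Var-compact},
and the original proof quotes it as well.
No result of \cite{Var-Euclidean}, \cite{LV} or \cite{BI} is assumed.

For high frequencies, the original proof starts from an almost invariant function
and constructs isometries that almost fix it: first with prescribed rotation part,
then long translations, and then short ones.
This requires the Central Limit Theorem.
We prove one Poincar\'e-type inequality instead.
Its proof follows the strategy of \cite{BI}, and the new point is that this strategy
can be carried out without a spectral gap.
For low frequencies, the original proof splits $L^2(S^{d-1})$ into five subspaces
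and follows their interaction through coupled inductions.
We write down an approximate solution of the recursion and use one telescoping sum.
Finally, we never replace $\mu$ by a convolution power, so the two structural
lemmata that prepare for this replacement are not needed.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Notation and outline}\label{sc_nota}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We write an isometry as $\g(x)=v(\g)+\theta(\g)x$ with $\theta(\g)\in{\rm O}(d)$.
In integrals over $\g$ we abbreviate the two parts to $v$ and $\theta$.
Note that
\begin{equation}\label{eq_inverse}
\ip{\theta(\g)\xi}{v(\g)}=-\ip{\xi}{v(\g^{-1})}.
\end{equation}
Let $\wt\mu$ be the image of $\mu$ under inversion, so that $\mu$ is {\em symmetric}
when $\wt\mu=\mu$.
We will use the probability measure
\[
\nu=\sum_{n\ge1}2^{-n}\,\wt{\mu^{*n}}*\mu^{*n}.
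\]
It is symmetric and its support contains the identity.
Since $|v|$ is subadditive and invariant under inversion,
$\int|v|^2d\nu\le\sum2^{-n}(2n)^2\int|v|^2d\mu<\infty$.

Let $K\subset H$ be the closed subgroups of ${\rm O}(d)$ generated by
$\theta(\supp\nu)$ and $\theta(\supp\mu)$ respectively, and let $K^\circ$ be the
identity component of $K$.
The Haar probability measure of a compact group is written $d\s$.
The conditions in Theorem \ref{th_main} are these.
\begin{itemize}
\item[$(SSR)$] The group $K^\circ$ is semi-simple and its only fixed vector is $0$.
\item[$(E)$] We have $-\xi\in K\xi$ for all $\xi\in\R^d$.
\end{itemize}

Our $K$ is the same group as in \cite{Var-Euclidean}.
Indeed, let $K_n$ be defined like $K$, but from the $n$th term of $\nu$ alone.
These groups increase and their union is dense in $K$.
That paper works with a $K_n$ which is normalized by $\theta(\g_0)^n$ for some
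$\g_0\in\supp\mu$.
Then $\theta(\supp\mu^{*nm})$ lies in one coset of $K_n$ for each $m$, so
$K_{nm}=K_n$ and $K=K_n$.

We put $\wh f(\xi)=\int f(x)e^{-i\ip\xi x}dx$; other normalizations give equivalent
Sobolev norms.
Isometries act on functions of $\xi\in\R^d$ by a representation $\rho$, whose
average we call $S$:
\[
\rho(\g)\f(\xi)=e^{i\ip{\xi}{v(\g)}}\f(\theta(\g)^{-1}\xi),\qquad
S=\int\rho(\g)\,d\mu(\g).
\]
The characteristic functions $\phi_l(\xi)=\E[e^{i\ip{\xi}{Y_l}}]$ satisfy
$\phi_{l}=S\phi_{l-1}$.

Let $\|\f\|_r$ be the $L^2$ norm of $\f$ for the uniform probability measure on the
sphere $|\xi|=r$.
Each $\rho(\g)$ is unitary for this norm.
Let $\|\f\|_{\Lip,r}$ be the supremum of $|\f|$ on that sphere plus the Lipschitz
constant of $\f$ on it, for the distance of $\R^d$.
The operator $S$ does not increase the supremum, and it adds at most
$\sup|\f|\int|v|d\mu$ to the Lipschitz constant.
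Therefore
\begin{equation}\label{eq_Lip}
\|S^n\f\|_{\Lip,r}\le C(n+1)\|\f\|_{\Lip,r}.
\end{equation}
Here and below, $c$ and $C$ are positive numbers that may change from line to line.
They depend only on $\mu$, except that $C$ may also depend on $\alpha$.
By {\em strict convexity} we mean the following fact: if an average of vectors of
equal length in a Hilbert space has that same length, then almost all of the vectors
equal the average.

In Section \ref{sc_origin} we choose the origin.
In Section \ref{sc_high} we show that $S^n$ contracts Lipschitz functions on each
sphere, up to a small error.
In Section \ref{sc_low} we use this to compare $\phi_l$ with a Gaussian for
$|\xi|\le l^{-1/3}$, and in Section \ref{sc_proof} we apply Fourier inversion.
Operators like $S$ go back to \cite{Kaz} and \cite{Gui}.
The division into frequency ranges, the choice of origin and the use of
\eqref{eq_Lip} are taken from \cite{Var-Euclidean}.

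%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Choosing the origin}\label{sc_origin}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The hypotheses of Theorem \ref{th_main} are in force from now on.
Non-degeneracy is used only in the first lemma, whose conclusion does not involve
$x_0$.

\begin{lem}\label{lm_origin}
Let $(\lambda,L)$ be $(\mu,H)$ or $(\nu,K)$.
The origin can be chosen, depending on $\lambda$, so that $\int v\,d\lambda=0$.
With this choice,
\[
\int_L\int\ip{\s\xi}{v}^2\,d\lambda\,d\s\ge c|\xi|^2\qquad\text{for all }\xi\in\R^d.
\]
\end{lem}

\begin{proof}
By strict convexity, a vector fixed by the matrix $\int\theta\,d\lambda$ is fixed by
$L\supset K$, so it is $0$.
Hence the affine map $x\mapsto\int\g(x)d\lambda(\g)$ has a unique fixed point, which
we take as the origin.

The null space $V$ of the quadratic form in the statement is $L$-invariant and
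orthogonal to $v(\g)$ for all $\g\in\supp\lambda$.
Let $p(x)$ be the length of the projection of $x$ to $V$.
Then $p$ is invariant under the closed group generated by $\supp\lambda$, and this
group contains $\supp\nu$ in both cases.
Fix $\g_0\in\supp\mu$.
Almost surely $\g_0^{-l}X_l\cdots X_1\in\supp\nu$, and so
\[
Y_l\in\g_0^l(\{x:p(x)=p(x_0)\}).
\]
Non-degeneracy forces $V=\{0\}$.
\end{proof}

The second lemma says that the mean of the walk forgets the starting point.

\begin{lem}\label{lm_mean}
The matrix $A=\int\theta\,d\mu$ satisfies $\|A^n\|\le Ce^{-cn}$.
\end{lem}

\begin{proof}
As $\|A\|\le1$, it suffices to exclude eigenvalues of modulus $1$.
Let $Ax=\zeta x$ with $x\in\C^d$ and $|\zeta|=1$.
By strict convexity $\theta(\g)x=\zeta x$ on $\supp\mu$, so $\theta(\g)x=\zeta^nx$
on $\supp\mu^{*n}$.
Thus $K$ fixes $x$, hence also its real and imaginary parts, and $x=0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
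\section{Estimates for high frequencies}\label{sc_high}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The following bound controls $\phi_l$ for $|\xi|\ge l^{-1/3}$.
It holds on every sphere, and on the smaller spheres it will control the error terms
in Section \ref{sc_low}.

\begin{prp}\label{pr_high}
For all $r>0$, all integers $l\ge1$ and $0\le n\le l$, and all Lipschitz functions
$\f$ on the sphere of radius $r$,
\[
\|S^n\f\|_r\le2e^{-cn\min\{r^2,\,l^{-2/3}\}}\|\f\|_r
+C(1+r)e^{-l^{1/3}/2}\|\f\|_{\Lip,r}.
\]
\end{prp}

Moving the origin to a point $z$ conjugates $S$ by multiplication with
$e^{i\ip\xi z}$.
This multiplication preserves $\|\cdot\|_r$ and changes $\|\cdot\|_{\Lip,r}$ by a
factor of at most $1+|z|$.
So in this section we may use the origin that Lemma \ref{lm_origin} provides for
$\nu$.

We now state the result that we quote.
We measure distances in ${\rm O}(d)$ by the operator norm and write $\Lip(F)$ for
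the Lipschitz constant of $F$.

\begin{thma}[{\cite[Corollary 7]{Var-compact}}]
Let $K\subset{\rm O}(d)$ be a closed subgroup with $K^\circ$ semi-simple, and let
$\lambda$ be a probability measure on $K$ for which $\supp(\wt\lambda*\lambda)$
generates a dense subgroup.
There is $c>0$ such that every Lipschitz $F:K\to\C$ with mean $0$ and $\|F\|_2=1$
satisfies
\[
\Big\|\int F(\theta^{-1}\,\cdot\,)\,d\lambda(\theta)\Big\|_2
\le1-c\log^{-2}(\Lip(F)+2).
\]
\end{thma}

In the reference, the exponent of the logarithm depends on $K$ and is at most $2$.
Using a Riemannian metric, or adding $\|F\|_\infty$ to $\Lip(F)$, affects only $c$.

For $F:K\to\C$ and $\xi\in\R^d$, define a function on $\supp\nu\times K$ by
\[
\nabla_\xi F(\g,\s)=e^{i\ip{\s\xi}{v(\g)}}F(\theta(\g)^{-1}\s)-F(\s).
\]
Its norm $\|\cdot\|_2$ is taken in $L^2(d\nu\,d\s)$.
We use Theorem A only through the inequality
\begin{equation}\label{eq_poincare}
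t^{-1}\Big\|F-\int_KF\Big\|_2\le C\|\nabla_0F\|_2+e^{-t}\Lip(F)
\qquad(t\ge1),
\end{equation}
which is a weak Poincar\'e inequality in the sense of \cite{RW}.
To check it, let $F$ have mean $0$ and norm $1$.
If $\Lip(F)\ge e^t$, it is trivial.
Otherwise Theorem A, applied to the image of $\nu$ in $K$, gives
\[
\|\nabla_0F\|_2^2
=2-2\,{\rm Re}\Big\langle\int F(\theta^{-1}\,\cdot\,)\,d\nu,F\Big\rangle\ge ct^{-2}.
\]

The main step is to obtain a similar inequality for $\xi\neq0$.

\begin{lem}\label{lm_key}
For all $\xi\ne0$, all $t\ge1$ and all Lipschitz $F:K\to\C$,
\[
\min\{|\xi|,t^{-1}\}\,\|F\|_2\le C\big(\|\nabla_\xi F\|_2+e^{-t}\Lip(F)\big).
\]
\end{lem}

We first deduce the proposition.

\begin{proof}[Proof of Proposition \ref{pr_high}]
Put $t=l^{1/3}$ and $s=\min\{r,t^{-1}\}$.
Let $\psi$ be Lipschitz on the sphere of radius $r$.
For $|\xi|=r$, the function $F(\s)=\psi(\s\xi)$ satisfies
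\[
\Lip(F)\le r\|\psi\|_{\Lip,r},\qquad
\nabla_\xi F(\g,\s)=(\rho(\g)\psi-\psi)(\s\xi).
\]
We square the inequality of Lemma \ref{lm_key} and average over $\xi$:
\begin{equation}\label{eq_sphere}
s^2\|\psi\|_r^2\le C\int\|\rho(\g)\psi-\psi\|_r^2\,d\nu(\g)
+Cr^2e^{-2t}\|\psi\|_{\Lip,r}^2.
\end{equation}
By the definition of $\nu$, the integral equals
$2\|\psi\|_r^2-2\sum_{m\ge1}2^{-m}\|S^m\psi\|_r^2$.

Set $a_j=\|S^j\f\|_r^2$ and $b_j=\sum_{m\ge0}2^{-m-1}a_{j+m}$.
Then $2b_j=a_j+b_{j+1}$, and $a_j/2\le b_j\le a_j$ because $a_j$ is non-increasing.
For $\psi=S^j\f$, the integral is $2(a_j-b_{j+1})=4(b_j-b_{j+1})$.
So \eqref{eq_sphere} and \eqref{eq_Lip} give, for $j<l$,
\[
b_j\le a_j\le\frac{b_j-b_{j+1}}{cs^2}+\e^2,\qquad
\e=Cl\,\frac rs\,e^{-t}\|\f\|_{\Lip,r},
\]
where we may take $c\le1$.
Hence $b_{j+1}-\e^2\le(1-cs^2)(b_j-\e^2)$, and by induction
\[
a_n\le2b_n\le2(1-cs^2)^na_0+2\e^2.
\]
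It remains to take square roots and to note that
$lr/s\le(1+r)t^4\le C(1+r)e^{t/2}$.
\end{proof}

We prove Lemma \ref{lm_key} in two steps.
For small $\xi$ we use the classical orthogonality between harmonic cocycles and
coboundaries (see \cite{Bek}), which here is a one-line computation.
A large $\xi$ is then reduced to a small one.
Multiplying almost invariant functions in order to subtract their frequencies, after
showing that their moduli are nearly constant, is an idea of Lindenstrauss and
Varj\'u \cite[Section 3]{LV}; see also \cite{CG}.
Taking the second factor to be a right translate of the first is due to Boutonnet
and Ioana \cite[Section 3]{BI}.
We use a Lipschitz substitute for the product, and we aim at a frequency of size
$1/t$ rather than size $1$.

\begin{proof}[Proof of Lemma \ref{lm_key}]
{\em Step 1: $|\xi|\le\delta/t$}, where $0<\delta\le1$ is a small number depending
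only on $\mu$.
Put $\omega(\g,\s)=\ip{\s\xi}{v(\g)}$, so that $\|\omega\|_2\ge c|\xi|$ by Lemma
\ref{lm_origin}.
Write $F=a+F_0$, where $a$ is the mean of $F$.
Then
\[
\nabla_\xi F=ia\omega+\nabla_0F_0+R,\qquad
R=a(e^{i\omega}-1-i\omega)+(e^{i\omega}-1)F_0(\theta^{-1}\s).
\]
We have $|e^{i\omega}-1|\le|\xi||v|$ and
$|e^{i\omega}-1-i\omega|\le|\xi|\min\{2|v|,\delta|v|^2\}$.
By dominated convergence, it follows that
\[
\|R\|_2\le o(1)\big(|\xi||a|+t^{-1}\|F_0\|_2\big)\qquad\text{as }\delta\to0,
\]
uniformly in $\xi$, $t$ and $F$.

The functions $\omega$ and $\nabla_0F_0$ are orthogonal.
Indeed, the substitution $\s\mapsto\theta\s$ and \eqref{eq_inverse} give
\[
\iint\omega\,\nabla_0F_0\,d\nu\,d\s
=-\iint F_0(\s)\ip{\s\xi}{v(\g^{-1})+v(\g)}\,d\nu(\g)\,d\s=0,
\]
because $\nu$ is symmetric and $\int v\,d\nu=0$.
So each of $|a|\|\omega\|_2$ and $\|\nabla_0F_0\|_2$ is at most
$\|\nabla_\xi F\|_2+\|R\|_2$.
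With \eqref{eq_poincare}, this yields
\[
|\xi||a|+t^{-1}\|F_0\|_2\le C\|\nabla_\xi F\|_2+C\|R\|_2+e^{-t}\Lip(F).
\]
We fix $\delta$ so small that $C\|R\|_2$ is at most half of the left side.
The left side is at least $|\xi|\|F\|_2$, so the lemma holds in this case.

{\em Step 2: $|\xi|>\delta/t$.}
By $(SSR)$, the average of $h\xi$ over $h\in K^\circ$ is $0$.
So some $h\in K^\circ$ has $\ip{h\xi}{\xi}\le0$, and hence $|\xi-h\xi|\ge|\xi|$.
Since $K^\circ$ is connected, we can therefore choose $h\in K^\circ$ such that
$\eta=\xi-h\xi$ has length exactly $\delta/t$.

For $z,w\in\C$, let
\[
B(z,w)=\frac{z\overline w}{\max\{|z|,|w|\}},\qquad B(0,0)=0.
\]
Then $|B(z,w)|=\min\{|z|,|w|\}$, and $B(e^{ix}z,e^{iy}w)=e^{i(x-y)}B(z,w)$ for real
$x,y$.
For fixed $w$, the map $z\mapsto B(z,w)$ is the nearest point projection to the disc
of radius $|w|$, followed by a rotation.
As $B(w,z)=\overline{B(z,w)}$, it follows that $B$ is $1$-Lipschitz in each variable.

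Put $G(\s)=B(F(\s),F(\s h))$.
Then $\Lip(G)\le2\Lip(F)$, and
\[
e^{i\ip{\s\eta}{v}}G(\theta^{-1}\s)
=B\big(e^{i\ip{\s\xi}{v}}F(\theta^{-1}\s),\,
e^{i\ip{\s h\xi}{v}}F(\theta^{-1}\s h)\big).
\]
Subtracting $G(\s)$, we find
\[
|\nabla_\eta G(\g,\s)|\le|\nabla_\xi F(\g,\s)|+|\nabla_\xi F(\g,\s h)|.
\]
Write $D=\|\nabla_\xi F\|_2+e^{-t}\Lip(F)$.
Step 1, applied to $G$ and $\eta$, now gives $\|G\|_2\le CtD$.

Finally, $|F(\s)|\le|G(\s)|+\big||F(\s)|-|F(\s h)|\big|$, and so
\[
\|F\|_2\le\|G\|_2+2\Big\||F|-\int_K|F|\Big\|_2.
\]
We have $\big|\nabla_0|F|\big|\le|\nabla_\xi F|$ pointwise and
$\Lip(|F|)\le\Lip(F)$.
Thus \eqref{eq_poincare} bounds the last term by $CtD$ too.
Hence $t^{-1}\|F\|_2\le CD$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Estimates for low frequencies}\label{sc_low}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

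Let $y_0$ be the origin that Lemma \ref{lm_origin} provides for $\mu$.
From now on we use coordinates centered at $y_0$.
Thus $\int v\,d\mu=0$, and the $H$-invariant quadratic form
\[
Q(\xi)=\frac12\int_H\int\ip{\s\xi}{v}^2\,d\mu\,d\s
\]
is positive definite.
We put $M=1+|x_0|^2$.

\begin{prp}\label{pr_low}
For $l\ge1$ and $0<r\le l^{-1/3}$,
\[
\|\phi_l-e^{-lQ}\|_r\le Ce^{-clr^2}(lr^{2+\beta}+Mr^2)+CMe^{-cl^{1/3}}.
\]
\end{prp}

The proof rests on an approximate eigenfunction of $S$.
We obtain it by solving a Poisson equation, as is usual in limit theorems for Markov
chains \cite{GL}.
Here that equation lives in a finite dimensional space of polynomials.

\begin{lem}\label{lm_corrector}
There is a polynomial $q$ with no constant or linear term such that
\[
S(1+q)=e^{-Q}(1+q)+O(|\xi|^{2+\beta})\qquad\text{for }|\xi|\le1.
\]
\end{lem}

\begin{proof}
Since $e^{-Q}(1+q)=1-Q+q+O(|\xi|^4)$, it is enough to arrange that
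\begin{equation}\label{eq_goal}
S(1+q)=1-Q+q+O(|\xi|^{2+\beta}).
\end{equation}
Put $Tp(\xi)=\int p(\theta^{-1}\xi)\,d\mu$.
Consider the homogeneous polynomials $p$ of a fixed degree whose $H$-average
$\int_Hp(\s\xi)d\s$ vanishes identically.
They form a finite dimensional $T$-invariant space.
If $Tp=p$ in this space, then $p$ is $H$-invariant by strict convexity, so $p=0$.
Hence $1-T$ is invertible on this space.

The $H$-average of $p_2(\xi)=\frac12\int\ip\xi v^2d\mu$ is $Q$.
So there is a quadratic form $q_2$ with $(1-T)q_2=Q-p_2$.
Recall that $e^{ix}$ differs from its Taylor polynomial of degree $k$ by at most
$2|x|^\tau$ for all real $x$ and $k\le\tau\le k+1$.
If $\beta\le1$, then $\int v\,d\mu=0$ and the moment condition give
\[
S(1+q_2)=1-p_2+Tq_2+O(|\xi|^{2+\beta})=1-Q+q_2+O(|\xi|^{2+\beta}),
\]
and we take $q=q_2$.

If $\beta>1$, we expand one order further:
\begin{gather*}
S(1+q_2)=1-Q+q_2+ip_3+O(|\xi|^{2+\beta}),\\
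p_3(\xi)=\int\ip\xi v\,q_2(\theta^{-1}\xi)\,d\mu-\frac16\int\ip\xi v^3d\mu.
\end{gather*}
We claim that the $H$-average of $p_3$ vanishes.
Under $(E)$, this average is both odd and even.
Otherwise $\mu$ is symmetric.
In that case we average the two integrals separately, substitute $\s\mapsto\theta\s$
and use \eqref{eq_inverse}:
\begin{align*}
\iint\ip{\s\xi}{v}\,q_2(\theta^{-1}\s\xi)\,d\mu\,d\s
&=-\iint\ip{\s\xi}{v}\,q_2(\s\xi)\,d\mu\,d\s=0,\\
\iint\ip{\s\xi}{v}^3\,d\mu\,d\s&=-\iint\ip{\s\xi}{v}^3\,d\mu\,d\s.
\end{align*}
This proves the claim.
So there is a cubic form $q_3$ with $(1-T)q_3=ip_3$.
As $Sq_3=Tq_3+O(|\xi|^4)$, the polynomial $q=q_2+q_3$ satisfies \eqref{eq_goal}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr_low}]
We work on the sphere $|\xi|=r\le1$.
With $A$ as in Lemma \ref{lm_mean}, our approximation to $\phi_j$ is
\[
u_j(\xi)=e^{-jQ(\xi)}\big(1+q(\xi)+i\ip{\xi}{A^jx_0}\big).
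\]
Put $w_0=\phi_0-u_0$, and $w_j=Su_{j-1}-u_j$ for $j\ge1$.
Then
\begin{equation}\label{eq_telescope}
\phi_l-u_l=\sum_{j=0}^lS^{l-j}w_j.
\end{equation}

Taylor's formula gives $|w_0|\le CMr^2$.
For the other terms, note that $S$ commutes with multiplication by the $H$-invariant
function $e^{-Q}$.
Moreover, for any $x\in\R^d$, it sends the linear function $\ip\xi x$ to
\[
\int e^{i\ip\xi v}\ip{\xi}{\theta x}\,d\mu=e^{-Q(\xi)}\ip{\xi}{Ax}+O(r^2|x|).
\]
Together with Lemmata \ref{lm_corrector} and \ref{lm_mean}, this shows that
\[
|w_j|\le Ce^{-cjr^2}(r^{2+\beta}+Mr^2e^{-cj})\qquad\text{for all }j\ge0.
\]
For $j\le l$ we also have the crude bound $\|u_j\|_{\Lip,r}\le ClM$, and hence
$\|w_j\|_{\Lip,r}\le ClM$ by \eqref{eq_Lip}.
Since $r\le l^{-1/3}$, Proposition \ref{pr_high} gives
\[
\|S^{l-j}w_j\|_r\le Ce^{-clr^2}(r^{2+\beta}+Mr^2e^{-cj})+ClMe^{-l^{1/3}/2}.
\]
Summing over $j$ in \eqref{eq_telescope}, we get the stated bound for
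$\|\phi_l-u_l\|_r$.
This suffices, because $|u_l-e^{-lQ}|\le Cr^2e^{-clr^2}+CMe^{-cl}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The main theorem}\label{sc_proof}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{proof}[Proof of Theorem \ref{th_main}]
We keep the coordinates of Section \ref{sc_low}.
There is $c_0>0$, depending only on $\mu$, such that for all $r>0$
\begin{equation}\label{eq_all}
\|\phi_l-e^{-lQ}\|_r\le Ce^{-clr^2}(lr^{2+\beta}+Mr^2)+CM(1+r)e^{-c_0l^{1/3}}.
\end{equation}
For $r\le l^{-1/3}$, this is Proposition \ref{pr_low}.
For larger $r$, the last term bounds $\|e^{-lQ}\|_r$.
It also bounds $\|\phi_l\|_r=\|S^l\phi_0\|_r$ by Proposition \ref{pr_high}, since
$\|\phi_0\|_{\Lip,r}\le1+|x_0|$.

Let $Z$ be the Gaussian vector with characteristic function $e^{-Q}$.
The density of $\sqrt lZ$ has the form $C_\Delta l^{-d/2}e^{-\Delta(x)/l}$ with
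$\Delta$ positive definite and $H$-invariant.
So $\E[f(\sqrt lZ)]$ is the main term of the theorem.
By Fourier inversion,
\[
\big|\E[f(Y_l)]-\E[f(\sqrt lZ)]\big|\le\int|\wh f|\,|\phi_l-e^{-lQ}|\,d\xi.
\]
We split the integral at the radius $r_0$ given by $r_0^{d+1}=e^{c_0l^{1/3}/2}$.

For $|\xi|\le r_0$, we use $|\wh f|\le\|f\|_1$, the Cauchy--Schwarz inequality on
each sphere, and \eqref{eq_all}.
This part is at most
\[
C\|f\|_1\int_0^{r_0}\|\phi_l-e^{-lQ}\|_r\,r^{d-1}dr
\le C\big(l^{-\frac{d+\beta}2}+Ml^{-\frac{d+2}2}+Me^{-c_0l^{1/3}/2}\big)\|f\|_1,
\]
and the third term is absorbed by the second.
The part with $|\xi|>r_0$ is at most
\[
2\int_{|\xi|>r_0}|\wh f|\,d\xi
\le2\Big(\int_{|\xi|>r_0}\frac{d\xi}{(1+|\xi|)^{d+1}}\Big)^{1/2}\|f\|_{W^{2,(d+1)/2}}
\le Cr_0^{-1/2}\|f\|_{W^{2,(d+1)/2}},
\]
which is the last error term of the theorem.
In the original coordinates, $M=1+|x_0-y_0|^2\le C(1+|x_0|^2)$.
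As $\beta\le2$, the proof is complete.
\end{proof}

\begin{rem}
The following extension was not used above.
In Theorem \ref{th_main}, one can replace $(SSR)$ by the weaker condition that the
connected semi-simple group $K'=[K^\circ,K^\circ]$ fixes no non-zero vector.
In particular, it is enough that any one of the groups $K_n$ satisfies $(SSR)$,
whether or not it is normalized as in \cite{Var-Euclidean}.

To see this, let $\Gamma$ be the closed group generated by $\supp\nu$.
Condition $\sum_{n\ge1}2^{-n}\nu^{*n}$ on the open normal subgroup
$\Gamma\cap\theta^{-1}(K^\circ)$ of $\Gamma$, and let $\nu'$ be the law of the
commutator of two independent samples.
Then $\nu'$ is symmetric and has finite second moments.
Its support contains the identity and is invariant under conjugation by $\Gamma$,
and $\theta(\supp\nu')$ generates a dense subgroup of $K'$.
Semi-simplicity was used only to prove \eqref{eq_sphere}.
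By the triangle inequality, the integral there taken for $\nu'$ is at most $C$ times
the one for $\nu$.
So we may derive \eqref{eq_sphere} with $(\nu',K')$ in place of $(\nu,K)$, once
Lemma \ref{lm_origin} is known for this pair.

In the proof of that lemma, the only new point is that $p$ is invariant under each
$\g_1\in\Gamma$.
Put $y=\g_1(0)$ and $V_1=\theta(\g_1)V$, which is a $K'$-invariant subspace.
By conjugation invariance, $\g(y)-y\perp V_1$ for all $\g\in\supp\nu'$.
Averaging over $\g$, we see that the projection of $y$ to $V_1$ is fixed by
$\int\theta\,d\nu'$, so $y\perp V_1$.
Then $v(\g)\perp V_1$ on $\supp\nu'$, so $V_1\subset V$.
Hence $V_1=V$ and $p\circ\g_1=p$.
\end{rem}

\end{document}
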